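\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DDD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\x}{\vec x}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\newcommand{\sEnd}{\mathscr{E}\!nd}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
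\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Qcoh}{\mathsf{Qcoh}}

\begin{document}
\title{Tilting bundles on orders on $\P^d$ with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Geigle-Lenzing order of any weighted hyperplane arrangement in $\P^d$ has a tilting bundle, with no general position hypothesis. Over $\C$ we then allow arbitrary effective divisors, and determine exactly which of the resulting orders have a tilting bundle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field and $d\ge1$. For a coherent sheaf of algebras $\Lambda$ we write $\md\Lambda$ for the category of coherent left modules and $\per\Lambda$ for the category of perfect complexes. A \emph{$\Lambda$-bundle} is a locally projective object of $\md\Lambda$.

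The weighted projective lines of Geigle and Lenzing \cite{GL} and the projective spaces \cite{Be} are basic examples of spaces with tilting bundles. Iyama and Lerner \cite{IL} gave a common generalization. To weighted hyperplanes \emph{in general position} in $\P^d$ they attached a \emph{Geigle-Lenzing} (\emph{GL}) \emph{order}, and they proved that it has a tilting bundle. An equivalent result was obtained in \cite{HIMO}. Lerner and Oppermann \cite{LO} then gave a sufficient condition for GL orders ramified on a simple normal crossing divisor of a smooth variety, and applied it for instance to lines and conics on $\P^2$.

The definition of a GL order makes sense for any effective divisors $D_1,\dots,D_n$. They may be singular, non-reduced, tangent or equal, and this is the generality in which we work. The global dimension can now be infinite, so generation must be asked for in $\per\Lambda$. We call $T\in\per\Lambda$ \emph{silting} if it satisfies:
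\begin{itemize}
\item Rigidity: $\Hom(T,T[i])=0$ for all $i>0$.
\item Generation: $\thick T=\per\Lambda$.
\end{itemize}
A \emph{tilting bundle} is a $\Lambda$-bundle which is silting. Our first result removes the general position hypothesis from the existence theorem of \cite{IL}.

\begin{theorem}[Theorem \ref{existence}]
Let $\Lambda$ be the GL order of arbitrary hyperplanes in $\P^d$ with arbitrary weights. Then $\Lambda$ has a tilting bundle $T$, and $\Db(\md\Lambda)\simeq\Db(\md\End_\Lambda(T))$.
\end{theorem}

The bundle of \cite{IL} need not generate in this situation, and summands of higher rank cannot always be avoided (Section \ref{examples}). Our second result settles the question for all GL orders on complex projective space.

\begin{theorem}[Theorem \ref{classification}]
Let $k=\C$, and let $\Lambda$ be the GL order of arbitrary nonzero effective divisors $D_1,\dots,D_n$ on $\P^d$ with weights at least $2$. Then $\Lambda$ has a tilting bundle if and only if $\per\Lambda$ has a silting object, if and only if one of the following holds.
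\begin{itemize}
\item[(i)] $d=1$.
\item[(ii)] $d=2$ and every $D_i$ has degree at most $2$.
\item[(iii)] $d\ge3$ and the $D_i$ are hyperplanes, except for at most one quadric.
\item[(iv)] $d=3$, $n=1$ and $D_1$ is a cubic surface. Either it has only rational double points of type $A$, in a configuration other than $4A_1$, $2A_1+A_3$, $A_1+A_5$, $3A_2$, or it is the union of a plane and a smooth quadric meeting transversally.
\item[(v)] $d\ge4$ is even, $n=2$, and $D_1,D_2$ are quadrics. In their pencil, the members of corank at least $2$ account for at most three zeros of the discriminant, counted with multiplicity.
\end{itemize}
\end{theorem}

The proof also classifies the complete intersections with a tilting bundle, with no restriction on singularities (Corollary \ref{ci}). The smooth case, together with the Hodge-theoretic obstruction that we use, is in the thesis of G\'elinas \cite{Ge}. For singular surfaces, Karmazyn, Kuznetsov and Shinder \cite{KKS} studied the obstruction given by the Brauer group, which is nonzero for the four configurations excluded in (iv). Obstructions for $ADE$ singularities in odd dimension are in \cite{KKP}. Ours comes from monodromy, and it also excludes the cubic surfaces with a point of type $D$ or $E$.

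Our main tool is the universal extension, used as in Dlab--Ringel \cite{DR} and Hille--Perling \cite{HP}. It removes $\Ext^1$ but not higher extensions, whereas $m$ hyperplanes through a point produce extensions of degree up to $m$. We therefore add the weights one at a time, and show that a vanishing condition on $\Ext^{\ge2}$ survives each step.

\section{Tilting bundles on orders}

For an effective Cartier divisor $D$ on a scheme and $p\ge2$, let ${\rm T}_p(\O,\O(-D))\subset{\rm M}_p(\O)$ consist of the matrices whose entries above the diagonal lie in $\O(-D)$. Given nonzero effective divisors $D_1,\dots,D_n$ on $\P^d$ and weights $p_i\ge2$, the associated \emph{GL order} is
\[\Lambda=\Lambda_1\otimes_\O\cdots\otimes_\O\Lambda_n,\qquad\Lambda_i:={\rm T}_{p_i}(\O,\O(-D_i)).\]
A weight $1$ would contribute the factor $\O$, so nothing is lost by excluding it.

\begin{theorem}\label{existence}
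Let $k$ be any field. Assume that $d=1$, or that $d=2$ and all $D_i$ have degree at most $2$, or that the $D_i$ are hyperplanes except for at most one quadric.
\begin{itemize}
\item[(a)] $\Lambda$ has a tilting bundle $T$.
\item[(b)] There is a triangle equivalence $\Db(\md\Lambda)\simeq\Db(\md\End_\Lambda(T))$.
\end{itemize}
\end{theorem}

To set up the induction, let $X$ be a projective scheme over $k$. An \emph{algebra on $X$} means a sheaf of $\O_X$-algebras $\Gamma$ which is locally free of finite rank. The category $\per\Gamma$ is generated by the twists $\Gamma(j)$. A perfect complex generates it if and only if its right orthogonal in $\DDD(\Qcoh\Gamma)$ is zero \cite{Ne}. Restricting to affine open sets, we see that a tilting bundle is a local progenerator.

\begin{definition}
A line bundle $\LL$ on $X$ is \emph{small} for a tilting $\Gamma$-bundle $U$ if
\[\Ext^i_\Gamma(U,U\otimes\LL^{-1})=0\quad\text{for all }i\ge2.\]
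\end{definition}

\subsection{Universal extensions}
The first lemma is the construction of \cite{DR,HP}. The $\Delta_a$ need not be exceptional, and there may be morphisms between them in both directions.

\begin{lemma}\label{universal}
Let $\Delta_1,\dots,\Delta_r\in\md\Gamma$ be perfect. Assume that $\Ext^i(\Delta_a,\Delta_b)=0$ if $i\ge2$, and also if $i=1$ and $a\ge b$. Then there is an iterated extension $T$ of copies of the $\Delta_a$ such that
\[\thick T=\thick(\Delta_1,\dots,\Delta_r)\quad\text{and}\quad\Ext^i(T,\Delta_b)=0\ \text{ for all $i>0$ and all $b$.}\]
In particular $T$ is rigid. It is a tilting bundle if the $\Delta_a$ are bundles which generate.
\end{lemma}

\begin{proof}
Put $T_{a,a}:=\Delta_a$. For $b=a+1,\dots,r$ form the extension
\[0\to\Delta_b^{\oplus m}\to T_{a,b}\to T_{a,b-1}\to0\]
given by a basis of $\Ext^1(T_{a,b-1},\Delta_b)$. By induction on $b$ we have $\Ext^1(T_{a,b},\Delta_c)=0$ for $c\le b$. Take $T:=\bigoplus_aT_{a,r}$. Descending induction on $a$ shows $\Delta_a\in\thick T$.
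\end{proof}

The next observation is what allows the construction to be repeated.

\begin{lemma}\label{inherit}
In Lemma \ref{universal}, suppose that $\Delta_a=\Phi_a(U_a)$, where $U_a$ is a tilting bundle for some algebra on a closed subscheme of $X$, and $\Phi_a$ is an exact functor commuting with tensoring by $\LL$. If $\LL$ is small for every $U_a$, then $\Ext^i(T,T\otimes\LL^{-1})=0$ for $i\ge2$.
\end{lemma}

\begin{proof}
The functor $\RHom(U_a,-)$ takes $U_a\otimes\LL^{-1}$ to a bounded complex of projective $\End(U_a)$-modules. Its cohomology lies in degrees at most $1$, so its terms can be chosen in these degrees. Hence $U_a\otimes\LL^{-1}$ is an iterated extension of objects in $\add U_a[j]$ with $j\ge-1$. Applying $\Phi_a$ and using $\Ext^{>0}(T,\Delta_a)=0$, we get $\Ext^{\ge2}(T,\Delta_a\otimes\LL^{-1})=0$. Finally, $T\otimes\LL^{-1}$ is filtered by the modules $\Delta_a\otimes\LL^{-1}$.
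\end{proof}

\subsection{Adding one weight}
Fix an algebra $\Gamma$ and an effective Cartier divisor $D$ on $X$, and put
\[\Xi:={\rm T}_p(\O_X,\O_X(-D)),\qquad\Gamma':=\Gamma\otimes\Xi.\]
Let $e_1,\dots,e_p$ be the diagonal idempotents, and $P_a:=\Xi e_a$ the columns, so that $P_p\subset\cdots\subset P_1$. The exact functor $F_a:=-\otimes P_a$ from $\Gamma$-modules to $\Gamma'$-modules is left adjoint to the exact functor $e_a(-)$. Hence
\begin{equation}\label{FF}
\RHom_{\Gamma'}(F_aU,F_bU')=\begin{cases}\RHom_\Gamma(U,U')&a\ge b,\\ \RHom_\Gamma(U,U'(-D))&a<b.\end{cases}
\end{equation}

\begin{proposition}\label{step1}
Let $U$ be a tilting $\Gamma$-bundle for which $\O(D)$ is small. Then $\Gamma'$ has a tilting bundle $T$ such that every line bundle small for $U$ is small for $T$.
\end{proposition}

\begin{proof}
By \eqref{FF}, the bundles $\Delta_a:=F_aU$ satisfy the hypothesis of Lemma \ref{universal}. If a complex $B$ is right orthogonal to them, then $e_aB=0$ for all $a$, so $B=0$. Thus they generate. Apply Lemmas \ref{universal} and \ref{inherit}.
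\end{proof}

When $\O(D)$ is not small we use modules supported on $D$, as in the recollement of \cite{LO}. For $a<p$ put $S_a:=P_a/P_p$. This is a column with $\O_D$ in rows $a,\dots,p-1$ and zero elsewhere. The functor $G_a:=-\otimes_{\O_D}S_a$ from $\Gamma|_D$-modules to $\Gamma'$-modules is exact. For a $\Gamma$-bundle $U$ we have
\begin{equation}\label{FG}
0\to F_pU\to F_aU\to G_a(U|_D)\to0,
\end{equation}
so $G_a$ takes bundles to modules of local projective dimension at most $1$. Its derived right adjoint is $G_a^!:=\mathbf{R}\sHom_\Xi(S_a,-)$. As a complex of $\Gamma$-modules, $G_a^!B$ is $e_aB\to e_pB$, placed in degrees $0$ and $1$. Therefore, for bundles $U$ and $V$,
\begin{equation}\label{adjoint}
G_a^!F_bU=\begin{cases}0&a\ge b,\\U|_D[-1]&a<b,\end{cases}\qquad
G_a^!G_bV=\begin{cases}V&a\ge b,\\0&a<b.\end{cases}
\end{equation}

\begin{proposition}\label{step2}
Let $U$ be a tilting $\Gamma$-bundle and $V$ a tilting $\Gamma|_D$-bundle. Then $\Gamma'$ has a tilting bundle $T$ such that every line bundle small for both $U$ and $V$ is small for $T$.
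\end{proposition}

\begin{proof}
Replacing $V$ by a sufficiently negative twist, we may assume that the sheaf $\sHom(V,U|_D)$ is globally generated and has no higher cohomology. Put $\Delta_a:=G_aV$ for $a<p$, and $\Delta_p:=F_pU$. Since $e_pS_a=0$, we have $\RHom(\Delta_p,\Delta_a)=0$ for $a<p$. By \eqref{adjoint}, the only nonzero higher extension groups are
\[\Ext^1(\Delta_a,\Delta_p)=H^0(\sHom(V,U|_D))\qquad(a<p).\]
The $\Delta_a$ generate by \eqref{FG}. Lemma \ref{universal} gives a silting object $T=\Delta_p\oplus\bigoplus_{a<p}T_a$, with universal extensions
\[0\to F_pU^{\oplus m}\to T_a\to G_aV\to0.\]

The module $T_a$ has local projective dimension at most $1$, and $\bigoplus_bF_bU$ is a local progenerator. So $T_a$ is a bundle once we show that $\sExt^1(T_a,F_bU)=0$ for all $b$. This sheaf is the cokernel of
\[\sHom(F_pU^{\oplus m},F_bU)\to\sExt^1(G_aV,F_bU).\]
The target is zero for $b\le a$. For $b=p$ it is globally generated, and the map is onto on global sections by universality. For $a<b<p$, the inclusion $F_pU\subset F_bU$ induces an isomorphism of the targets, so the map is again onto. The last assertion follows from Lemma \ref{inherit}.
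\end{proof}

\subsection{Proof of the existence theorem}
We need two starting points. The first is the construction of Beilinson \cite{Be} and Kapranov \cite{Ka}, which does not require smoothness.

\begin{lemma}\label{koszul}
Let $X$ be $\P^d$, or any quadric hypersurface in $\P^d$ with $d\ge2$. Then $X$ has a tilting bundle for which $\O(1)$ is small.
\end{lemma}

\begin{proof}
The homogeneous coordinate ring $R$ is Koszul. Sheafifying the linear resolution of $k$, we obtain bundles $\Psi_j$ with $\Psi_0=\O$ and exact sequences
\begin{equation}\label{psi}
0\to\Psi_j\to\O^{\oplus b_j}\to\Psi_{j-1}(1)\to0\qquad(j\ge1).
\end{equation}
These are exact on global sections, because $H^0(\O(i))=R_i$ and the resolution is exact in degree $j$. The resolution is finite or eventually periodic \cite{Ei}, so there are finitely many $\Psi_j$ up to isomorphism. Let $U$ be their direct sum.

The sheaf $\O$ is $1$-regular in the sense of Castelnuovo and Mumford. By \eqref{psi} and induction, so is every $\Psi_j$. Thus $H^i(U(m))=0$ whenever $i>0$ and $i+m>0$. Splicing the sequences \eqref{psi} gives a resolution
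\[0\to\Psi_j\to\O^{\oplus b_j}\to\O(1)^{\oplus b_{j-1}}\to\cdots\to\O(j)\to0.\]
For $i>m\ge0$ and $l\ge0$ we have $H^{i+l}(U(-m-l))=0$, and hence $\Ext^i(\Psi_j,U(-m))=0$. The cases $m=0$ and $m=1$ are rigidity and smallness. The resolution also shows inductively that $\O(j)\in\thick U$ for all $j\ge0$, so $U$ generates.
\end{proof}

\begin{lemma}\label{plane}
$\P^2$ has a tilting bundle for which $\O(1)$ and $\O(2)$ are small.
\end{lemma}

\begin{proof}
For $j=1,2$ let $U_j$ be the cokernel of $\O(-j)\to H^0(\O(j))^*\otimes\O$. Then $U:=\O\oplus U_1\oplus U_2$ is a bundle which generates. We have $\RHom(U_j,\O)=0$, $H^{>0}(U_j)=0$ and $\RHom(U_i,U_j)=\RHom(\O(-i),\O(-j))$, so $U$ is rigid. Since $U$ is globally generated and $H^0(U(-1))=0$, we get $\Hom(U,U(-j))=0$ for $j\ge1$. Serre duality gives $\Ext^2(U,U(-j))=0$ for $j=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
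(a) If $d=1$, every line bundle is small for $\O\oplus\O(1)$. If $d=2$ and the degrees are at most $2$, use Lemma \ref{plane}. If all $D_i$ are hyperplanes, use Lemma \ref{koszul}. In each case, $n$ applications of Proposition \ref{step1} finish the proof. If $d\ge3$ and $D_1$ is a quadric, Lemma \ref{koszul} and Proposition \ref{step2} give a tilting $\Lambda_1$-bundle for which $\O(1)$ is small. We then add the hyperplanes by Proposition \ref{step1}.

(b) The functor $\RHom(T,-)$ is an equivalence from $\DDD(\Qcoh\Lambda)$ to the derived category of all $\End_\Lambda(T)$-modules \cite{Ke}. By Beilinson's theorem, a complex $B$ has bounded coherent cohomology if and only if each $\RG(B(j))=\RHom(\Lambda(-j),B)$ has finite dimensional total cohomology. Since $T$ and the $\Lambda(j)$ generate the same thick subcategory, this holds if and only if $\RHom(T,B)$ has finite dimensional total cohomology.
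\end{proof}

\section{Classification of GL orders with tilting bundles}

In this section $k=\C$.

\begin{definition}
A cubic surface in $\P^3$ is \emph{admissible} if either
\begin{itemize}
\item it has only rational double points of type $A$ (possibly none), in a configuration other than $4A_1$, $2A_1+A_3$, $A_1+A_5$, $3A_2$; or
\item it is the union of a plane and a smooth quadric meeting in a smooth conic.
\end{itemize}
For quadratic forms $q_1,q_2$ put $q_t:=t_1q_1+t_2q_2$. The pair is \emph{admissible} if
\[\sum_{\lambda\in\P^1,\ \operatorname{corank}q_\lambda\ge2}\operatorname{ord}_\lambda\det(q_t)\le3,\]
where the order of vanishing of the zero polynomial is $\infty$.
\end{definition}

\begin{theorem}\label{classification}
For a GL order $\Lambda$ on $\P^d$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ has a tilting bundle.
\item[(b)] $\per\Lambda$ has a silting object.
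\item[(c)] Either the hypothesis of Theorem \ref{existence} holds; or $d=3$, $n=1$ and $D_1$ is an admissible cubic surface; or $d\ge4$ is even, $n=2$ and $(D_1,D_2)$ is an admissible pair of quadrics.
\end{itemize}
\end{theorem}

We first construct tilting bundles on the two new kinds of complete intersection, and then prove that nothing else can occur. The following test for generation is used twice.

\begin{lemma}\label{test}
Let $\Gamma$ be an algebra on a projective scheme over $\C$ or $\C[[s]]$, and let $T\in\per\Gamma$ be rigid. If no nonzero object of $\DDD^-(\md\Gamma)$ is right orthogonal to $T$, then $T$ generates.
\end{lemma}

\begin{proof}
Given $B\in\per\Gamma$, kill the top cohomology of $\RHom(T,B)$ by taking the cone of a map $T[j]^{\oplus m}\to B$, and repeat. By rigidity, $j$ increases strictly. The homotopy colimit is right orthogonal to $T$. It lies in $\DDD^-(\md\Gamma)$, since each cohomology sheaf changes only finitely often, so it is zero. Thus $B$ lies in the localizing subcategory generated by $T$. Being compact, it lies in $\thick T$.
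\end{proof}

\subsection{Cubic surfaces}\label{cubics}
We recall some classical facts \cite{BW}, \cite[Chapters 8 and 9]{Do}. Let $Y$ be a cubic surface with rational double points and $\widetilde Y$ its minimal resolution. The $(-2)$-curves generate a root subsystem $\Phi$ of $E_6\subset\Pic\widetilde Y$. There are $21$ types, and subsystems of the same type are conjugate under $W(E_6)$.
\begin{itemize}
\item The admissible types are the eleven contained in $A_5$, together with $2A_1+A_2$, $A_1+A_4$ and $A_1+2A_2$. All are types of subdiagrams of the Dynkin diagram $E_6$, so $\Z\Phi$ is primitive in $\Pic\widetilde Y$.
\item The other types are $4A_1$, $2A_1+A_3$, $A_1+A_5$, $3A_2$, $D_4$, $D_5$ and $E_6$. Each contains a subsystem $4A_1$ or $3A_2$, and the span of such a subsystem is not primitive.
\end{itemize}

\begin{lemma}\label{relative}
Let $Y$ be a Gorenstein projective surface, possibly reducible, and let $f\colon Y\to\P^2$ have fibres of dimension at most $1$, with $\mathbf{R}f_*\O_Y=\O$. Assume that $\omega_Y^{-1}$ is globally generated and $f$-ample, and put $N:=\omega_Y\otimes f^*\O(3)$.
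\begin{itemize}
\item[(a)] $\mathbf{R}f_*N=\O$, and $R^1f_*N^{-j}=0$ for $j\ge0$.
\item[(b)] If $U$ generates $\per\P^2$, then $f^*U\oplus(f^*U\otimes N)$ generates $\per Y$.
\item[(c)] If $Y$ is integral and $f$ is birational, then $H^2(f^*V\otimes N^{-j})=H^2(\P^2,V)$ for all bundles $V$ and all $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first statement is Grothendieck duality. The second holds because $N^{-j}$ is, locally over $\P^2$, a quotient of a trivial bundle.

(b) Over an affine base, with fibres of dimension at most $1$, an ample globally generated line bundle generates together with $\O$ \cite[Lemma 3.2.2]{VdB}. Hence a complex $B$ with $\mathbf{R}f_*B=\mathbf{R}f_*(B\otimes N^{-1})=0$ is zero.

(c) The sheaf $f_*N^{-j}$ is torsion-free and trivial outside a finite set, so it is an ideal of finite colength in $\O$.
\end{proof}

The third case of the next proof starts from a three-block collection in the sense of \cite{KN}, and descends extensions of line bundles as in \cite{KKS}.

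\begin{proposition}\label{cubic tilting}
An admissible cubic surface $Y$ has a tilting bundle.
\end{proposition}

\begin{proof}
Let $U$ be the bundle of Lemma \ref{plane}. Suppose that $f\colon Y\to\P^2$ is as in Lemma \ref{relative}, and that
\begin{equation}\label{H2}
H^2(\P^2,\sEnd U\otimes f_*N^{-1})=0.
\end{equation}
Put $\Delta_1:=f^*U\otimes N$ and $\Delta_2:=f^*U$. Then $\RHom(\Delta_a,\Delta_b)=\RHom(U,U)$ for $a\ge b$, and $\Ext^2(\Delta_1,\Delta_2)=0$. So Lemma \ref{universal} gives a tilting bundle. We use this in the first two cases.

\emph{Case 1: $\Phi$ is contained in a subsystem $A_5$.} By conjugacy, there is a class $\ell$ on $\widetilde Y$ orthogonal to $\Phi$ which is $W(E_6)$-conjugate to the pullback of a line under a blow-down to $\P^2$. It is non-negative on all $(-1)$-curves and zero on all $(-2)$-curves, so it is nef. It has square $1$ and anticanonical degree $3$, so it defines a birational morphism $\widetilde Y\to\P^2$. This factors through $Y$, and \eqref{H2} holds by Lemma \ref{relative}(c).

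\emph{Case 2: $Y=\P^2\cup_CQ$, with $Q$ a smooth quadric and $C$ a smooth conic.} Let $f$ be the identity on $\P^2$, and on $Q$ a ruling $Q\to\P^1\simeq C$ which restricts to the identity of $C$. Consider
\[0\to\O_Q(-C)\to\O_Y\to\O_{\P^2}\to0.\]
The first term has degree $-1$ on the fibres, so $\mathbf{R}f_*\O_Y=\O$. Tensoring with $N^{-1}$ shows that $f_*N^{-1}$ is an extension of $\O(-2)$ by a sheaf on $C$. Thus \eqref{H2} follows from $\Ext^2(U,U(-2))=0$.

\emph{Case 3: $Y$ is normal and has a point of type $A_1$.} This covers the three remaining types. Let $g\colon Y_1\to Y$ be the blow-up of that point, with exceptional $(-2)$-curve $C$. Projection from the point is a birational morphism $f\colon Y_1\to\P^2$ as in Lemma \ref{relative}, and it maps $C$ isomorphically to a smooth conic. Write $h$ and $\ell=h-C$ for the pullbacks of the hyperplane classes under $g$ and $f$. Then $\omega_{Y_1}=\O(-h)$, $N=\O(3\ell-h)$ and $N\cdot C=6$.

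We define three bundles on $Y_1$.
\begin{itemize}
\item Since $N^{-1}(-C)=\O(-2\ell)$ has no cohomology, we have $\RG(N^{-1})=\RG(\O_C(-6))=k^5[-1]$. Let $0\to\O^{\oplus5}\to\Delta_1\to N\to0$ be the universal extension. Then $\RHom(\Delta_1,\O)=0=\RHom(\Delta_1,\O_C)$.
\item Let $\Delta_2:=f^*(T_{\P^2}(-1))$. Then $\RHom(\Delta_2,\O)=0=\RHom(\Delta_2,\O_C)$, because $T_{\P^2}(-1)$ is left orthogonal to $\O$ and $\O(-2)$.
\item We have $\RG(\O(-C))=0$ and $\RG(\O(C))=k\oplus k[-1]$, with $H^1(\O(C))=H^1(\O_C(-2))$. Let $0\to\O(h)\to\Delta_3\to\O(\ell)\to0$ be the non-split extension. It remains non-split on $C$.
\end{itemize}
Thus each $\Delta_a|_C$ is a direct sum of copies of $\O_C(1)$.

We check the hypothesis of Lemma \ref{universal}. The bundle $\Delta_2$ is exceptional. The bundles $\Delta_1$ and $\Delta_3$ are rigid, being universal extensions for the exceptional pairs $(N,\O)$ and $(\O(\ell),\O(h))$ with no higher extensions in the reverse direction; here we use $\RG(N)=k$ and $\RG(\O(-C))=0$. By Lemma \ref{relative}(a), $\RHom(\Delta_2,\Delta_1)=0$ and $\RHom(\O(\ell),\Delta_1\oplus\Delta_2)=0$. By Serre duality, $\RHom(\O(h),\Delta_1\oplus\Delta_2)=0$. For $a<b$, the vanishing of $\Ext^2(\Delta_a,\Delta_b)$ follows from Lemma \ref{relative}(c), applied with $V$ among $T_{\P^2}(-1)$, $\O(1)$, $\O(3)$, $\Omega(2)$ and $\Omega(4)$.

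We obtain a rigid bundle $T_1$ whose restriction to $C$ is a sum of copies of $\O_C(1)$. As $\Z\Phi$ is primitive in the unimodular lattice $\Pic\widetilde Y$, some class has degree $1$ on $C$ and degree $0$ on the other $(-2)$-curves. It descends to a line bundle $A$ on $Y_1$. The bundle $T_1\otimes A^{-1}$ is trivial on $C$, so it is $g^*T$ for a bundle $T$ on $Y$. Since $\mathbf{R}g_*\O=\O$, the bundle $T$ is rigid.

It remains to prove generation. The cone of the section $\O\to N$ is supported on finitely many fibres of $f$, so it is unchanged by tensoring with $\O(\ell)$. By Lemma \ref{relative}(b), $\per Y_1$ is therefore generated by $\O$ and $\mathcal B:=\thick(\Delta_1,\Delta_2,\O(\ell))$. As $\RHom(\mathcal B,\O)=0$, it follows that $\mathcal B={}^\perp\O=\O(h)^\perp$ in $\per Y_1$. So $\mathcal B$ and $\O(h)$ also generate.

Now let $B\in\DDD^-(\coh Y)$ be right orthogonal to $T$, and put $B_1:=A\otimes\mathbf{L}g^*B$. Then $B_1$ is right orthogonal to all $\Delta_a$. It is also right orthogonal to $\O_C$, by the projection formula and $\mathbf{R}g_*\O_C(-1)=0$. The sequence $0\to\O(\ell)\to\O(h)\to\O_C\to0$ and the sequence defining $\Delta_3$ give
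\[\RHom(\O(\ell),B_1)\simeq\RHom(\O(h),B_1)\simeq\RHom(\O(\ell),B_1)[1].\]
These complexes are bounded above, so they vanish. Hence $B_1=0$ and $B=0$, and Lemma \ref{test} applies.
\end{proof}

\subsection{Intersections of two quadrics}\label{pencils}
Let $d=2m\ge4$. By the Kronecker--Weierstrass classification \cite{Th}, a pencil $q_t$ is an orthogonal sum of blocks of two kinds:
\begin{itemize}
\item $J_r(\lambda)$, of size $r\ge1$, which degenerates only at $\lambda\in\P^1$ and has corank $1$ there;
\item $\mathsf K_r=\sum_{i=1}^ry_i(t_1x_{i-1}+t_2x_i)$, of size $2r+1\ge1$, which has corank $1$ everywhere.
\end{itemize}
Call the pencil \emph{regular} if $\det(q_t)\ne0$, and call $\lambda$ \emph{special} if $\operatorname{corank}q_\lambda\ge2$. An admissible pencil is either $\mathsf K_m$, or it is regular with at most one special point, where the blocks have total size at most $3$. In particular, no member is zero and $q_1,q_2$ have no common factor.

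Let $\CC$ be the sheaf of even Clifford algebras of $q_t$ on $\P^1$. Put $\CC_0:=\CC$, let $\CC_1$ be the odd part, and put $\CC_{j+2}:=\CC_j(1)$. These are $\CC$-bundles \cite[Section 3]{Ku}.

\begin{lemma}\label{clifford}
If the pencil is admissible, then $\CC$ has a tilting bundle.
\end{lemma}

\begin{proof}
It suffices to find rigid bundles $L_1,L_2$ whose sum is a local progenerator. Indeed, for $j\gg0$ the sequence $L_1(j+1),L_1(j),L_2(1),L_2$ then generates and satisfies the hypothesis of Lemma \ref{universal}.

For $\mathsf K_m$, take $L_1=\CC_0y_1\cdots y_m$ and $L_2=\CC_1y_1\cdots y_m$. Locally the form is the sum of a hyperbolic form, in which the $y_i$ span a maximal isotropic subbundle, and the zero form of rank one. So $\CC$ is locally a matrix algebra over $\left[\begin{smallmatrix}\O&\O z\\ \O z&\O\end{smallmatrix}\right]$ with $z^2=0$, and $L_1,L_2$ are the two column modules. Thus $\sEnd L_i=\O$, and $L_i$ is rigid.

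Let the pencil be regular. By Tsen's theorem, $\CC$ is an order in $\End W$ for a $\C(t)$-vector space $W$. Hats will denote completions. At a non-special point $\lambda$, the form is the sum of a hyperbolic form and a form of rank one. So $\widehat\CC_\lambda$ is Morita equivalent to ${\rm T}_2(\widehat\O_\lambda,(\det q_t))$. It has one or two indecomposable projectives, which are lattices in $\widehat W_\lambda$ with endomorphism ring $\widehat\O_\lambda$. If there is no special point, we glue these to two lattices $L_1,L_2\subset W$ in which all of them occur. Again $\sEnd L_i=\O$.

Suppose that $\lambda_0$ is special. Let $q'$ be the ternary pencil formed by the blocks at $\lambda_0$, together with a block $J_1$ at another point if their total size is $2$. Over $\widehat\O_{\lambda_0}$, the form $q$ is the sum of $q'$ and a hyperbolic form. Hence $\widehat\CC_{\lambda_0}$ is a matrix algebra over $\widehat\CC'_{\lambda_0}$, where $\CC'\simeq\O\oplus\O(-1)^{\oplus3}$ is the even Clifford algebra of $q'$. Note that $\CC'\simeq\CC'^{\,\rm op}$ is an order in ${\rm M}_2(\C(t))$. Enlarge it, away from $\lambda_0$, to an order $\CC''$ which is maximal at all other points. Then $H^1(\CC'')=0$.

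We construct lattices in $W\otimes\C(t)^2$ with endomorphism sheaf $\CC''$ by specifying their completions. At $\lambda_0$ take the column module of the matrix algebra. By the Skolem--Noether theorem it can be embedded so that its endomorphism ring is $\widehat\CC''_{\lambda_0}$. At $\lambda\ne\lambda_0$ write $\widehat\CC''_\lambda=\End N_\lambda$ for a lattice $N_\lambda$ of rank two, and take $P_\lambda\otimes N_\lambda$ with $P_\lambda$ indecomposable projective. At almost all points these can be taken from one global lattice, so they glue. Making the two choices of $P_\lambda$ gives the required $L_1$ and $L_2$.
\end{proof}

\begin{proposition}\label{pencil tilting}
If the pencil is admissible, then $Z:=\{q_1=q_2=0\}$ has a tilting bundle.
\end{proposition}

\begin{proof}
The coordinate ring $R$ of $Z$ is Gorenstein of dimension $e+1$ with canonical module $R(-a)$, where $e=d-2\ge2$ and $a=d-3\ge1$. We use Buchweitz's version of the BGG correspondence (\cite[Appendix]{BEH}; see also \cite{Ge} and \cite[Section 3]{Ku}). It is a duality between the graded singularity category $\DDD^\Z_{\rm sg}(R)$ and $\Db(\md\CC)$, which takes $k(-j)[j]$ to $\CC_{-j}$.

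Let $L$ be a tilting $\CC$-bundle, twisted so that $\Ext^1(\CC_1\oplus\CC_2,L)=0$. Let $M$ be the corresponding graded maximal Cohen--Macaulay module without free summands. Then $\Ext^{i}_R(M,M)_0=0$ for $i>0$, and $\thick M=\thick\{k(j)\mid j\in\Z\}$ in $\DDD^\Z_{\rm sg}(R)$. In particular, $M$ defines a vector bundle $\widetilde M$ on $Z$.

The multiplicity of $R(-j)$ in the $i$-th term of the minimal complete resolution of $M$ is
\[\dim\Hom_{\DDD^\Z_{\rm sg}(R)}(M,k(-j)[i])=\dim\Ext^{i-j}_\CC(\CC_{-j},L).\]
Taking $i=0$ and $i=-1$, we see that $M$ is generated in degree $0$ and $\Hom_R(M,R)$ is generated in degree $1$. We claim that the sheafification $T$ of
\[M':=M\oplus R\oplus R(-1)\oplus\cdots\oplus R(1-a)\]
is tilting. Since $M'$ has depth $e+1$, we have $\Ext^i_Z(T,T)=\Ext^i_R(M',M')_0$ for $i<e$, and this vanishes for $i>0$. The group $\Ext^e_Z(T,T)$ is dual to $\Hom_R(M',M'(-a))_0$. This is zero because $M'$ is generated in degrees $0,\dots,a-1$.

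For generation we argue as in \cite{Or}. In $\Db(\md^\Z R)$ the sequence
\[\dots,\ R(-1),\ R,\ M,\ R(1),\ R(2),\ \dots\]
is semiorthogonal, and the thick subcategory it generates contains every $k(-j)$. Let $j\ge0$. Then $\RHom(R(i),k(-j))=0$ for $i>0$. Moreover $\RHom(k(-j),R(i))$ is one-dimensional for $i=-a-j$ and zero otherwise. Hence there is a triangle
\[B\to k(-j)\to R(-a-j)[e+1]\to B[1],\qquad B\in\thick(R(1-a-j),\dots,R,M).\]
Sheafification kills $k(-j)$. By induction on $j$, all $\O_Z(-a-j)$ lie in $\thick T$, so $T$ generates.
\end{proof}

\subsection{An obstruction}
Let $K:=\C((s))$, and let $\sigma$ be the topological generator of $\operatorname{Gal}(\Kb/K)$ given by $s^{1/r}\mapsto e^{2\pi i/r}s^{1/r}$. A \emph{deformation} of $(D_i)$ is a lift of the defining forms to forms over $\C[[s]]$. It defines orders $\Lambda_K$ and $\Lambda_{\Kb}$ with the same weights.

\begin{lemma}\label{deform}
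If $\per\Lambda$ has a silting object, then so do $\per\Lambda_K$ and $\per\Lambda_{\Kb}$.
\end{lemma}

\begin{proof}
Let $\Lambda_s$ be the order over $\C[[s]]$. Its modules are the sheaves on the root stack of the divisors, compatibly with base change and perfectness. Indeed, over an affine open set with ring $A$ and local equations $f_i$, both are the modules over $A[X_1,\dots,X_n]/(X_i^{p_i}-f_i)$ graded by $\prod\Z/p_i\Z$ (compare \cite[Section 3]{IL}). The root stack is Deligne--Mumford, and it is proper and flat over $\C[[s]]$.

Let $T_0$ be silting. The successive obstructions to lifting it modulo powers of $s$ lie in $\Hom(T_0,T_0[2])=0$ \cite{Li,Lo}. On a proper stack over a complete noetherian ring, every adic system of perfect complexes algebraizes \cite[Theorem 1.4]{Lim}. So $T_0$ lifts to $T\in\per\Lambda_s$. By base change and Nakayama's lemma, $T$ is rigid. If $B\in\DDD^-(\md\Lambda_s)$ is right orthogonal to $T$, then its derived restriction to $s=0$ is right orthogonal to $T_0$, and hence zero. By properness and Nakayama's lemma, $B=0$. So $T$ is silting by Lemma \ref{test}, and it remains so over $K$ and $\Kb$.
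\end{proof}

The field $\Kb$ is isomorphic to $\C$, so the geometric generic fibre of a deformation can again be viewed as a collection of divisors over $\C$. We call it a \emph{generization}. Condition (b) of Theorem \ref{classification} passes to generizations, and we may apply this repeatedly.

\begin{proposition}\label{obstruction}
Assume that $\per\Lambda$ has a silting object. Take a deformation, and let $Z\subset\P^d_K$ be a smooth complete intersection of some of the deformed divisors.
\begin{itemize}
\item[(a)] $H^q(Z,\Omega^p_Z)=0$ for $p\ne q$.
\item[(b)] The cokernel of $\sigma-1$ on $K_0(Z_{\Kb})$ is torsion-free.
\end{itemize}
\end{proposition}

\begin{proof}
In the notation of Section 2.2, we have $e_pF_p\simeq{\rm id}$ and $G_1^!G_1\simeq{\rm id}$, and all four functors preserve perfect complexes. So $\per\Gamma$ and $\per\Gamma|_D$ are retracts of $\per\Gamma'$. By iteration, $\per Z$ is a retract of $\per\Lambda_K$, through functors which commute with field extension. Let $T\in\per\Lambda_K$ be silting.

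(a) The category $\per\Lambda_K$ is the perfect derived category of a dg algebra with no cohomology in positive degrees. Its Hochschild homology $HH_j$ therefore vanishes for $j<0$. So does the direct summand $HH_j(Z)=\bigoplus_{p-q=j}H^q(Z,\Omega_Z^p)$. Now use Hodge symmetry.

(b) The isomorphism classes of indecomposable summands of $T_{\Kb}$ form a basis of $K_0(\per\Lambda_{\Kb})$ \cite[Theorem 2.27]{AI}. Since $T$ is defined over $K$, this basis is permuted by $\sigma$. So the cokernel of $\sigma-1$ is torsion-free, and the same holds on the equivariant direct summand $K_0(Z_{\Kb})$.
\end{proof}

Part (b) is in the spirit of Manin's use of the first Galois cohomology of the Picard lattice.

\begin{lemma}\label{bad cubic}
If $d=3$, $n=1$ and $Y=D_1$ is a cubic surface which is not admissible, then $\per\Lambda$ has no silting object.
\end{lemma}

\begin{proof}
Suppose first that $Y$ has worse singularities than rational double points. By the classification of cubic surfaces, it is a cone over a smooth plane cubic, or the union of a plane and a quadric cone, or it is singular along a line. In each case its equation is the determinant of a symmetric $3\times3$ matrix of linear forms. This is classical in the first case and clear in the second. In the third case, with linear forms $a,b,c$,
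\[ax^2+2bxy+cy^2=-\det\left[\begin{smallmatrix}c&-b&x\\-b&a&y\\x&y&0\end{smallmatrix}\right].\]
A general symmetric determinant defines Cayley's cubic, of type $4A_1$. After generization we may therefore assume that $Y$ has rational double points.

Let $\alpha_1,\dots,\alpha_r$ be simple roots of a subsystem $4A_1$ or $3A_2$ of $\Phi$, and let $w\in W(\Phi)$ be the product of their reflections. The image of $w-1$ on $\Pic\widetilde Y$ has finite index in $\bigoplus\Z\alpha_i$, which is not primitive. Hence the cokernel of $w-1$ has torsion.

We realize $w$ as a monodromy. The space of cubic forms is smooth over the product of the miniversal deformation spaces of the singular points \cite[Proposition 3.1]{HaP}. This product is the germ $\mathfrak h/W(\Phi)$, where $\mathfrak h=\C\Phi$. There is a simultaneous resolution over $\mathfrak h$, and the monodromy on the second cohomology of a smooth fibre is the reflection action of $W(\Phi)$ \cite{Br,BuW}. Let $u$ be the order of $w$ and $\zeta=e^{2\pi i/u}$. Choose general $v_j\in\ker(w-\zeta^j)\subset\mathfrak h$. The arc $\gamma(\tau)=\sum_{j=1}^u\tau^jv_j$ lies in no root hyperplane and satisfies $\gamma(\zeta\tau)=w\gamma(\tau)$. It descends to an arc in $\mathfrak h/W(\Phi)$ with parameter $s=\tau^u$.

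Lifting this arc gives a deformation with smooth generic fibre $Z$, such that $\sigma$ acts on $\Pic Z_{\Kb}$ as $w^{\pm1}$. The map $(\operatorname{rank},c_1,\chi)$ identifies $K_0(Z_{\Kb})$ equivariantly with $\Z\oplus\Pic Z_{\Kb}\oplus\Z$. So the conclusion of Proposition \ref{obstruction}(b) fails.
\end{proof}

\begin{lemma}\label{bad pencil}
If $d\ge4$ is even, $n=2$ and $(D_1,D_2)$ is a pair of quadrics which is not admissible, then $\per\Lambda$ has no silting object.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a regular pencil.} Suppose that the pencil has a block $\mathsf K_r$. Then $r<m$, and by generization we may assume that the complement of this block is $\bigoplus_{i=1}^{d-2r}J_1(\lambda_i)$ with distinct $\lambda_i$.

If $r\ge1$, add to $\mathsf K_r$ a term $s\,c(x;t)$, quadratic in the $x_i$ and linear in $t$. Up to a scalar, the determinant of the new block is $s\,c(v(t);t)$, where $v(t)_i=(-t_1)^it_2^{r-i}$. Here $c(v(t);t)$ can be any binary form of degree $2r+1$. We choose it nonzero and vanishing at $\lambda_1$ and $\lambda_2$.

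If $r=0$, write the linear form in $t$ vanishing at $\lambda_3$ as $l_1+l_2$, where $l_i$ vanishes at $\lambda_i$. Deform $\mathsf K_0\oplus J_1(\lambda_3)$ to $l_1x^2+l_2(x+sy)^2$.

In both cases we reach a regular pencil with two special points.

\emph{Step 2: reduction to two normal forms.} The block $J_r(\lambda)$ is the form $\varphi\mapsto\operatorname{Res}\,(t-u)\varphi^2\chi^{-1}du$ on $\C[u]/(\chi)$, where $\chi=(u-\lambda)^r$ and $t$ is an affine coordinate. Deforming $\chi$ shows that it generizes to $J_{r'}(\lambda)\oplus J_{r-r'}(\lambda+s)$ for any $0\le r'\le r$. So we may assume that the pencil has an orthogonal summand of size four of one of the following types: $J_1(\lambda)^2\oplus J_1(\lambda')^2$ with $\lambda\ne\lambda'$, or blocks at a single point with sizes $(3,1)$, $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. The last three generize to the first type.

After a further generization and a change of the coordinate $t$, the complement is $\sum_{i=4}^d(t-\lambda_i)x_i^2$ with distinct $\lambda_i\ne0,1$. The summand of size four is the specialization at $s=0$ of
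\[\left[\begin{smallmatrix}t&0&0&0\\0&t-s&0&0\\0&0&t-1&0\\0&0&0&t-1-s\end{smallmatrix}\right]\qquad\text{or}\qquad\left[\begin{smallmatrix}0&0&t&s^2\\0&t&1&0\\t&1&0&0\\s^2&0&0&t\end{smallmatrix}\right].\]
We use these matrices as our deformation. The second has determinant $s^4-t^4$. In both cases the discriminant has $d+1$ distinct roots in $K$, so the generic intersection $Z$ is smooth. At each of the four roots $\lambda$ coming from the matrix, the nondegenerate part of $q_\lambda$ has discriminant of odd valuation. For the first matrix the valuation is $1$. For the second it is $3$, because the upper left $3\times3$ minor is $-\lambda^3$.

\emph{Step 3: the Galois action.} Kuznetsov's decomposition \cite[Theorem 5.5]{Ku}
\[\Db(\coh Z)=\langle\Db(\md\CC),\O(1),\dots,\O(d-3)\rangle\]
is defined over $K$. So $G:=K_0(\CC_{\Kb})$ is an equivariant direct summand of $K_0(Z_{\Kb})$. By the local description in Lemma \ref{clifford}, $\CC_{\Kb}$ is a hereditary order with two simple modules $S_\lambda^\pm$ at each root $\lambda$. A basis of $G$ consists of the class of one lattice $P$ of rank one, the class $\delta=[S_\lambda^+]+[S_\lambda^-]$ of a simple module at a general point, and the classes $[S_\lambda^+]$.

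The modules $S_\lambda^\pm$ are the half-spin modules of the nondegenerate part of $q_\lambda$. So $\sigma$ interchanges them if the discriminant of that part is a non-square in $K$, and fixes them otherwise. The image $I$ of $\sigma-1$ is therefore spanned by $(\sigma-1)[P]$ and elements $\delta-2[S_\lambda^+]$. Its image in $G/2G$ has dimension at most $2$. If $\lambda,\lambda'$ are among our four roots, then $y=[S_\lambda^+]-[S_{\lambda'}^+]$ satisfies $(\sigma-1)y=-2y$. These elements $y$ span a subspace of dimension $3$ in $G/2G$, so one of them is not in $I$. It gives torsion in $G/I$, and the conclusion of Proposition \ref{obstruction}(b) fails.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem \ref{classification}]
The implication (a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(a). The first case is Theorem \ref{existence}. For an admissible cubic, combine Propositions \ref{cubic tilting} and \ref{step2}. For an admissible pair of quadrics, $\P^d$, $D_1$, $D_2$ and $Z=D_1\cap D_2$ have tilting bundles by Lemma \ref{koszul} and Proposition \ref{pencil tilting}. Proposition \ref{step2} gives tilting bundles for $\Lambda_1$ and for $\Lambda_1|_{D_2}={\rm T}_{p_1}(\O_{D_2},\O_{D_2}(-Z))$. A third application gives one for $\Lambda_1\otimes\Lambda_2$.

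(b)$\Rightarrow$(c). Choose a deformation in which all intersections of the divisors are smooth of the expected dimension. By Proposition \ref{obstruction}(a), they have only diagonal Hodge numbers. The smooth complete intersections of positive dimension with this property are the linear spaces, the quadrics, the cubic surfaces and the even-dimensional intersections of two quadrics \cite{Ra}.

For $d=2$ this forces all degrees to be at most $2$. Let $d\ge3$. A divisor of degree at least $3$ must be a cubic in $\P^3$. Then $n=1$, since a second divisor would cut out a curve of positive genus. If there are two quadrics, then $d$ is even. Then $n=2$, since a third divisor would cut out an odd-dimensional intersection of two quadrics in a hyperplane, or a positive-dimensional intersection of three quadrics. Lemmas \ref{bad cubic} and \ref{bad pencil} complete the proof.
\end{proof}

\begin{corollary}\label{ci}
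A complex projective complete intersection of positive dimension has a tilting bundle if and only if it is a linear space, a quadric, an admissible cubic surface, or the intersection of an admissible pair of quadrics in some $\P^{2m}$.
\end{corollary}

\begin{proof}
Existence follows from Lemma \ref{koszul} and Propositions \ref{cubic tilting} and \ref{pencil tilting}. For the converse, the proofs in Section 3.3 apply with the root stack replaced by the complete intersection itself, and with no retraction needed.
\end{proof}

\section{Examples}\label{examples}

In the first two examples the $D_i$ are hyperplanes, and we use the rank one modules $P(\x)$ of \cite{IL}. They are indexed by the group generated by $\x_1,\dots,\x_n,\vec c$ with relations $p_i\x_i=\vec c$. If $\vec y-\x=\sum l_i\x_i+l\vec c$ with $0\le l_i<p_i$, then $\sHom(P(\x),P(\vec y))=\O(l)$.

\begin{example}
Let $d=1$, $n=2$ and $p_1=p_2=2$, and let $D_1=D_2$ be a point. The root stack has local equation $X_1^2=X_2^2$, so it is singular. The bundle of \cite{IL} is
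\[T_0=P\oplus P(\x_1)\oplus P(\x_2)\oplus P(\vec c).\]
It is rigid, but it does not generate, since it misses the projective $P(\x_1+\x_2)$ at $D_1$. We have $\Ext^1(P(\x_1+\x_2),T_0)=H^1(\O(-2))=k$, and there are no extensions in the other direction. Let
\[0\to P\to M\to P(\x_1+\x_2)\to0\]
be non-split. Then $T_0\oplus M$ is rigid. The Koszul complexes on $X_1$, on $X_2$ and on $(X_1,X_2)$ are supported at a point, so they are invariant under twisting by $\O(1)$. It follows that $\thick(T_0\oplus M)$ contains every $P(\x)$, and $T_0\oplus M$ is tilting.
\end{example}

\begin{example}
Suppose that $2d+1$ of the hyperplanes pass through one point. Then no direct sum of modules $P(\x)$ is tilting. Indeed, a tilting bundle is a progenerator at that point. So it would have summands $P(\x)$ and $P(\vec y)$ such that $l_i\ne0$ for all these $2d+1$ indices. The two sheaves of homomorphisms between them are $\O(l)$ and $\O(l')$ with $l+l'\le-2d-1$, and one of these has nonzero $H^d$.
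\end{example}

\begin{example}
Let $k=\C$ and $d=3$. The order of three weighted planes $L_1,L_2,L_3$ always has a tilting bundle. The order of the single weighted divisor $L_1+L_2+L_3$ never has one, and neither does the order of the cubic $x^2w+xz^2+y^3=0$ of type $E_6$. On the other hand, the order of the non-normal cubic $w(x^2+y^2+z^2+w^2)=0$ has a tilting bundle for every weight.
\end{example}

\end{document}
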